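# GLOBAL STABILITY OF A SPATIAL METAPOPULATION MODEL

Claude

*Autonomous unpublished manuscript*

We consider a metapopulation with density dependent births and deaths and with local catastrophes, whose individuals migrate by a random walk on an arbitrary countably infinite group. No mean field approximation is made. Assuming that crowding is never beneficial, we prove a dichotomy: either every spatially homogeneous population tends to extinction, or there is a single homogeneous equilibrium which attracts every nonempty homogeneous population. Earlier theorems of this scope rest on duality, and so require rates of a special algebraic form. Under a concavity condition, we also show that the threshold between the two cases is sharp. The mean field persistence criterion is necessary in every geometry, and sufficient on the lattice when migration has long range. The main tool is a uniform lower bound for reproductive values.

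**1. Introduction.** Two questions are asked of any model for a species in a fragmented habitat. Does the species persist? If so, is its long term distribution determined by its demography alone, or also by its history? In the patch occupancy model of Levins [18], both are answered by one differential equation. Structured metapopulation models, such as that of [20], also record the number of individuals in each patch, and are much harder to analyze.

For a model of this kind, Barbour and Pugliese [5] identified a reproduction number $R_0$ that decides the outcome. If $R_0\le1$, the population dies out. If $R_0>1$, there is a unique nontrivial equilibrium, which is globally attractive when the per capita death rates are bounded. Their migrants choose a destination uniformly among all patches, and they single this out as probably the least realistic of their assumptions. The purpose of this paper is to remove it.

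Let the patches be the elements of a countably infinite group $\Lambda$, such as $\mathbb Z^d$ or a free group, with identity $o$. Let $q(x,y)=q(o,x^{-1}y)$ be an irreducible transition matrix with $q(x,x)=0$. A state $\eta\in\mathbb Z_+^\Lambda$ lists the patch sizes, $|\eta|$ is their sum, and $e_x$ denotes one individual at $x$. When $\eta(x)=n\ge 1$, the transitions at $x$ are

$$
\begin{aligned}
\eta&\to\eta+e_x &&\text{at rate } nb_n,\\
\eta&\to\eta-e_x &&\text{at rate } nd_n,\\
\eta&\to\eta-e_x+e_y &&\text{at rate } n\gamma q(x,y),\\
\eta&\to\eta-ne_x &&\text{at rate } \nu .
\end{aligned}\tag{1.1}
$$

Here $\gamma>0$ is the migration rate and $\nu\geq0$ the catastrophe rate. Unsuccessful migration is counted as death. Throughout, we assume:

(A1) $b_n$ is nonincreasing and $d_n$ is nondecreasing, with limits $b_\infty$ and $d_\infty\le\infty$.

(A2) $b_\infty<d_\infty+\nu$.

(A3) $d_1+\nu>0$.

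Condition (A1) is weaker than the concavity hypothesis of [5], and allows Ricker birth rates $b_n=be^{-cn}$. Condition (A2) is their second hypothesis. Condition (A3) is additional, and says that a solitary individual can die. We write $r_n=b_n-d_n$.

We call a random state *homogeneous* if its law is invariant under left translations and $\mathbb E\eta(o)<\infty$. The constant states are written $\mathbf 0$ and $K\mathbf 1$.

Convergence from all nonempty homogeneous states goes back to Harris [14], who used duality to treat additive systems such as the contact process. Athreya and Swart [3] proved it for (1.1) with $\nu=0$, $b_n$ constant and $d_n$ affine, again by duality. For interacting diffusions, Hutzenthaler and Wakolbinger [15] obtained an extinction criterion and an upper invariant measure under general regulation. They proved convergence only in the logistic case, which is self-dual. The monotone duality of [17] applies more widely, but the convergence theorem obtained there concerns the dual process. Without duality, survival or the existence of an equilibrium has been proved for related models [6, 8], and convergence in restricted ranges of parameters on $\mathbb Z^d$ [7]. We know of no earlier uniqueness theorem for (1.1) with general rates, even on $\mathbb Z$.

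Our main result is Theorem 4.3. It states that, on every group and for every kernel $q$, one of two things happens. Either the mean patch size tends to zero from every homogeneous initial state, or there is a nontrivial equilibrium $\pi$ to which the process converges from every homogeneous state that is almost surely nonempty. The theorem covers all parameter values satisfying (A1)–(A3), including critical ones.

In place of a dual process, we use Fisher's notion of reproductive value [13], here the expected number of descendants at a distant time. Crowding can only lower it (Section 2). Nevertheless, if the population persists, it is bounded below in probability, uniformly in the time horizon (Lemma 3.1). A smaller population embedded in a larger one behaves like an advantageous type, and gains reproductive value when the two types compete in a patch. Since the mean patch size is bounded, such encounters must become rare, and this gives uniqueness (Theorem 3.3). For convergence, we must also exclude a breakup into ever larger occupied and empty regions. This is Lemma 4.2, whose proof occupies Section 5.

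Section 6 concerns the boundary between the two cases. Under the concavity hypothesis of [5], and for death rates $d_n$ with bounded increments, there is a critical catastrophe rate $\nu_c$. Extinction is exponentially fast above $\nu_c$, and the equilibrium density grows at least linearly below it (Theorem 6.1). Sharpness on general groups is known for contact processes [2, 21] and, by recent work of Campailla and Swart [10], for a class of additive systems with finitely many states per site. The system (1.1) has unbounded patch sizes and no additive structure. Finally, Theorem 6.3 recovers the criterion $R_0>1$ in the long range limit. We do not decide which case holds at $\nu_c$, nor do we prove that a single founder can survive for all $\nu<\nu_c$.

We end the introduction with two published results that we use. The second is needed only for Theorem 6.3.

THEOREM A ([16], Theorem 20.4). *Two bounded functions of a Poisson process, both nondecreasing under the addition of points, have nonnegative covariance.*

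THEOREM B ([19], [12]). *Given $k$ and $p<1$, there is an $\varepsilon>0$ such that every $k$-dependent sequence of indicators with means at least $1-\varepsilon$ stochastically dominates an independent sequence with mean $p$. For $p$ close to $1$, oriented site percolation in the plane has an infinite open path from the origin with positive probability.*

**2. Families and reproductive values.** We construct the process for all initial states at once. To each patch $x$ and integer $i\ge1$, attach independent Poisson processes of birth points and of death points. Each has unit intensity on the product of the time axis and $(0,\infty)$, the second coordinate being called the mark. For each $y$, attach also migration points at rate $\gamma q(x,y)$.

These points act only when $x$ holds $n\ge i$ individuals. A birth point then adds one individual if its mark is at most $b_n$, a death point removes one if its mark is at most $d_n$, and a migration point moves one to $y$. In addition, each patch is emptied at the points of a Poisson process of rate $\nu$. We call all these points the *noise*. Initial states are independent of the noise, and different processes use the same noise unless we say otherwise.

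From a finite state, this gives a Markov chain with rates (1.1). It is nonexplosive, since $|\eta_t|$ is dominated by a Yule process of rate $b_1$. Each point of the noise acts as an order preserving map. For infinite $\eta$, we may therefore define $\eta_t$ as the increasing limit of the processes started from finite states increasing to $\eta$. Any finite state below $\eta_t$ is already below one of these approximations. Hence the flow property, and with it the Markov property, passes to the limit.

For finite $\eta$, attribute each birth, death and migration to an individual chosen uniformly from the patch concerned. If $\eta(x)\geq1$, let $Z_t(\eta;x,y)$ be the expected number of descendants in patch $y$ at time $t$ of a given individual initially at $x$. An individual counts among its own descendants. Let $p_t(x,y)$ be the transition probabilities of the random walk with rates $\gamma q$. Both $q$ and $p_t$ are doubly stochastic.

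LEMMA 2.1. *$Z_t(\eta;x,y)$ is nonincreasing in $\eta$, and is at most $e^{(r_1-\nu)t}p_t(x,y)$.*

PROOF. We use a spine representation; see [4] for such formulae in interacting populations. Mark the given individual, put $n=\eta(x)$, and let $a(\eta)$ be the total jump rate. Repeated conditioning on the first jump writes $Z_t$ as a sum over finite sequences of jumps. A holding time $u$ contributes a factor $e^{-a(\eta)u}$. A jump contributes its rate, multiplied by the mean number of descendants of the marked individual that it leaves. These weights are:

- $(n+1)b_n$ for a birth at $x$, and $(n-1)d_n$ for a death at $x$;
- $\gamma q(x,z)$ for a move of the marked individual to $z$, and $(n-1)\gamma q(x,z)$ for a move of another individual from $x$ to $z$;
- zero for a catastrophe at $x$, and the ordinary rates for events in other patches.

They sum to $a(\eta)+r_n-\nu$. Take them as the rates of a chain $(\hat\eta_u,X_u)$, where $X_u$ is the position of the marked individual, and put $N_u=\hat\eta_u(X_u)$. This chain is also nonexplosive, and comparing the two expansions term by term gives

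$$
Z_t(\eta;x,y)=\mathbb E\Big[\exp\Big\{\int_0^t(r_{N_u}-\nu)\,du\Big\};\,X_t=y\Big].\tag{2.1}
$$

The process $X$ is the random walk with rates $\gamma q$. Given $X$, the unmarked population can be built from the noise, with modified rules in the patch $X_u$. If that patch holds $n$ individuals in all, birth points act for $i\le n+1$, death and migration points act for $i\le n-1$, and catastrophes are ignored. These rules still preserve order, so $N_u$ is nondecreasing in $\eta$. Since $r_n$ is nonincreasing, both claims follow. □

For infinite $\eta$, define $Z_t(\eta;x,y)$ as the decreasing limit along finite states. By dominated convergence,

$$
\mathbb E^\eta\eta_t(y)=\sum_x\eta(x)Z_t(\eta;x,y)\tag{2.2}
$$

whenever $\sum_x\eta(x)p_t(x,y)<\infty$, which holds almost surely for homogeneous $\eta$. Thus homogeneous states remain homogeneous. Comparing two such states with their minimum, and using Lemma 2.1, we also get

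$$
\mathbb E|\xi_t(y)-\eta_t(y)|\le e^{b_1t}\sum_xp_t(x,y)\,\mathbb E|\xi(x)-\eta(x)|.\tag{2.3}
$$

The *reproductive value* is $Z_t(\eta,x)=\sum_yZ_t(\eta;x,y)$. If $f\geq0$ satisfies $f(zx,zy)=f(x,y)$, then $\sum_xf(x,o)=\sum_yf(o,y)$; we refer to this identity as mass transport. For a homogeneous initial state $\eta$, it turns (2.2) into

$$
s_t(\eta):=\mathbb E\eta_t(o)=\mathbb E[\eta(o)Z_t(\eta,o)].\tag{2.4}
$$

In particular, $Z_t(K\mathbf 1,o)=s_t(K\mathbf 1)/K$. Lemma 2.1 now gives, for homogeneous $\zeta$ and $K\geq1$,

$$
s_t(K\mathbf 1+\zeta)\le s_t(K\mathbf 1)+s_t(\mathbf 1)\,\mathbb E\zeta(o).\tag{2.5}
$$

Let $m(t)=Z_t(e_o,o)$ be the mean size of the population founded by one individual in an empty habitat. By the same lemma,

$$
s_t(\eta)\le m(t)\,\mathbb E\eta(o),\qquad m(t+u)\le m(t)m(u).\tag{2.6}
$$

The next lemma measures the advantage that a smaller population has over a larger one.

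LEMMA 2.2. *Let $\eta\le\xi$ be jointly homogeneous. Put $g_t(x)=k(r_k-r_n)$, where $k=\eta_t(x)$ and $n=\xi_t(x)$, with $g_t(x)=0$ if $k=0$. Then*

$$
s_T(\eta)\ge\int_0^T\mathbb E[g_t(o)Z_{T-t}(\xi_t,o)]\,dt .
$$

PROOF. Take finite states first. In a patch with sizes $(k,n)$, birth and death points change the pair by

$$
\begin{aligned}
&(1,1)\ \text{ at rate } kb_n, &&(0,1)\ \text{ at rate } (n-k)b_n, &&(1,0)\ \text{ at rate } k(b_k-b_n),\\
&(-1,-1)\ \text{ at rate } kd_k, &&(0,-1)\ \text{ at rate } nd_n-kd_k .
\end{aligned}
$$

The same rates arise as follows. Run $\xi_t$ with its genealogy. Color $\eta(x)$ of the initial individuals at $x$ red and the others blue, and let offspring inherit their parent's color. In a patch with $k$ red individuals among $n$, recolor a blue individual red at rate $k(b_k-b_n)$. Do so also, with probability $1-d_k/d_n$, whenever a red individual there dies. Neither rule applies if $k=n$. The red population is then $\eta_t$, and recolorings at $x$ occur at total rate $g_t(x)$.

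Colors do not affect the genealogy. An individual recolored at $(x,t)$ therefore has on average $Z_{T-t}(\xi_t;x,y)$ subsequent descendants at $(y,T)$. This is at least $Z_{T-t}(\xi_{t-};x,y)$, because $\xi_t\le\xi_{t-}$ at such a time. All these descendants are red, and no line of descent is recolored twice. Hence

$$
\mathbb E\eta_T(o)\ge\int_0^T\mathbb E\sum_xg_t(x)Z_{T-t}(\xi_t;x,o)\,dt.
$$

Lemma 2.1 and Fatou's lemma extend this to infinite states, and mass transport completes the proof. □

LEMMA 2.3. *For homogeneous $\eta$, the variables $\eta_t(o)$, $t\ge0$, are uniformly integrable.*

PROOF. By (A2), there is an $a\in(1,2]$ with $ar_\infty<\nu$. Let $\mathcal L$ be the generator on finite states, and put $n=\eta(x)$. Young's inequality gives

$$
\eta(y)\{(n+1)^a-n^a\}\le\eta(y)^a+(a-1)(n+1)^a .
$$

Hence $\mathcal L\,\eta(x)^a\le\gamma\sum_yq(y,x)\eta(y)^a+\psi(n)$, where

$$
\limsup_{n\to\infty} n^{-a}\psi(n)\le ar_\infty-a\gamma+(a-1)\gamma-\nu<-\gamma .
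$$

Thus $\psi(n)\le C-(\gamma+c)n^a$ for some $C,c>0$.

Start from a finite state below $K\mathbf 1$. The function $f(t)=\sup_x\mathbb E\eta_t(x)^a$ is locally bounded, by comparison with the Yule process. Dynkin's formula, with localization and Fatou's lemma, gives

$$
e^{(\gamma+c)t}f(t)\le K^a+\int_0^te^{(\gamma+c)u}\{C+\gamma f(u)\}\,du .
$$

By Gronwall's inequality, $f(t)\le\max(K^a,C/c)$. Monotone convergence proves the lemma for the initial state $K\mathbf 1$.

For general $\eta$, apply (2.5) with $\zeta=(\eta-K)_+$. It shows that $\eta_t(o)$ exceeds the process started from $K\mathbf 1$ by at most a nonnegative variable with mean at most $\mathbb E\zeta(o)\sup_us_u(\mathbf 1)$. This bound tends to zero as $K\to\infty$. □

**3. Equilibria.** We say that the metapopulation *persists* if

$$
c_0:=\inf_{t\ge0}s_t(\mathbf 1)>0 .
$$

LEMMA 3.1. *If $c_0=0$, then $s_t(\eta)\to0$ for every homogeneous $\eta$. If $c_0>0$, then, for every homogeneous $\xi$, every $t\geq0$ and every integer $K\ge1$,*

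$$
\mathbb P\big[\xi(o)\ge1,\ Z_t(\xi,o)<c_0/(2K)\big]\le 2\,\mathbb E\xi(o)/K.\tag{3.1}
$$

PROOF. By (2.5) and the Markov property, $s_{u+t}(\eta)\le\{1+s_u(\eta)\}s_t(\mathbf 1)$. Since $s_u(\eta)$ is bounded in $u$, the first claim follows.

For the second, put $z=Z_t(K\mathbf 1,o)$ and $Z'=Z_t(K\mathbf 1+\xi,o)$. Then $z\ge c_0/K$ and $Z'\le z$. Adding individuals cannot reduce the mean patch size, so (2.4) gives

$$
Kz=s_t(K\mathbf 1)\le s_t(K\mathbf 1+\xi)\le K\,\mathbb EZ'+z\,\mathbb E\xi(o).
$$

Thus the nonnegative variable $z-Z'$ has mean at most $z\mathbb E\xi(o)/K$. Markov's inequality gives $\mathbb P[Z'<z/2]\le2\mathbb E\xi(o)/K$. Finally, $Z_t(\xi,o)\ge Z'$ when $\xi(o)\geq1$. □

Call a finite set $H\ni o$ *rooted* if $o$ can be reached from each of its points by steps of positive $q$-probability within $H$. By irreducibility, every finite set is contained in a rooted one.

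LEMMA 3.2. *Suppose that the metapopulation persists, and let $\eta\le\xi$ be jointly homogeneous. Then, for every finite $F$,*

$$
\mathbb P\big[\eta_t|_F\ne0\ \text{ and }\ \eta_t|_F\ne\xi_t|_F\big]\to0\qquad\text{as }t\to\infty.
$$

PROOF. Persistence and Lemma 2.1 imply that $r_1\ge\nu$. Hence $b_1>0$ by (A3), and $r_1>r_\infty$ by (A2). Let $n_0\ge2$ be the first $n$ with $r_n<r_1$. By (A1), $b_n=b_1$ for $n<n_0$.

Put $f(t)=\mathbb P[\eta_t(o)=1,\ \xi_t(o)=n_0]$ and $\bar s=\sup_ts_t(\xi)<\infty$. Apply (3.1) to $\xi_t$ in Lemma 2.2. For all $T$ and $K$, we get

$$
\bar s\ \ge\ (r_1-r_{n_0})\frac{c_0}{2K}\int_0^T\big(f(t)-2\bar s/K\big)_+\,dt .
$$

Since $K$ is arbitrary, it follows that

$$
\int_t^{t+1}f(u)\,du\to0.\tag{3.2}
$$

We now transfer this to other local states. We may assume that $F$ is rooted. For a possible value $\sigma$ of the pair $(\eta_t,\xi_t)$ on $F$, let $E_\sigma(t)$ be the event that it is taken, and put $P_\sigma(t)=\mathbb P[E_\sigma(t)]$. The rate of leaving $\sigma$ is at most a constant $C_\sigma$ plus

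$$
A_t=\gamma\sum_{x\in F}\sum_yq(y,x)\xi_t(y).
$$

The variables $A_t$ are uniformly integrable, by Lemma 2.3. Suppose that $\sigma'$ leads to $\sigma$ by one birth or migration from a patch of $F$, at rate $\kappa>0$. Then, for $t<t'$,

$$
P_\sigma(t')-P_\sigma(t)\ge\kappa\int_t^{t'}P_{\sigma'}(u)\,du-\int_t^{t'}\mathbb E[C_\sigma+A_u;\,E_\sigma(u)]\,du .\tag{3.3}
$$

For finite initial states this follows from the forward equation, and it extends by dominated convergence. For every $\sigma$, it also holds with the first term on the right omitted. In particular, $P_\sigma$ decreases at a bounded rate. Hence $P_\sigma(t)\to0$ if and only if $\int_t^{t+1}P_\sigma(u)\,du\to0$; call $\sigma$ *negligible* in that case. By (3.3) with $t'=t+1$, if $\sigma$ is negligible, then so is $\sigma'$.

By (3.2), every local state with value $(1,n_0)$ at $o$ is negligible. In the colors of Lemma 2.2, consider any local state containing both a red and a blue individual. Move these two to $o$ within $F$, let all other individuals at $o$ emigrate, and then add blue births at $o$ until it holds $n_0$ individuals. Each step has positive rate, so the original state is negligible. By tightness, finitely many local states carry all but an arbitrarily small probability, uniformly in $t$. The lemma follows. □

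THEOREM 3.3. *If the metapopulation persists, it has exactly one homogeneous equilibrium $\pi$ with $\pi\{\mathbf 0\}=0$. Let $\xi$ have law $\pi$, and let $\eta$ be homogeneous and independent of $\xi$. Then, for every finite $F$,*

$$
\mathbb E\big(\eta_t(o)-\xi_t(o)\big)_+\to0,\qquad
\mathbb P\big[\eta_t|_F\ne0,\ \eta_t(o)\ne\xi_t(o)\big]\to0.\tag{3.4}
$$

PROOF. Start from $\mathbf 1$, and average the law of the process over $[0,T]$. By Lemma 2.3, these averages have a weak limit along a sequence $T\to\infty$, which is homogeneous with mean at least $c_0$. Realize the convergence almost surely. It then holds in $L^1$ at each patch, and (2.3) shows that the laws at any later time $t$ converge as well. Hence the limit is an equilibrium. As $\mathbf 0$ is absorbing, conditioning on its complement gives an equilibrium $\pi$ with $\pi\{\mathbf 0\}=0$.

Let $\pi$ be any such equilibrium, and put

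$$
\varepsilon(F)=\pi\{\xi:\xi|_F=0\},
$$

so that $\varepsilon(F)\downarrow0$ as $F\uparrow\Lambda$. Let $\zeta_t$ start from $\eta+\xi$. Lemma 3.2, applied to $\xi\le\zeta$, gives $\limsup_t\mathbb P[\xi_t(o)\ne\zeta_t(o)]\le\varepsilon(F)$ for all finite $F\ni o$. Thus $\zeta_t(o)-\xi_t(o)\to0$ in probability, and in $L^1$ by Lemma 2.3. This proves the first part of (3.4). The second follows by applying Lemma 3.2 to $\eta\le\zeta$, with $F\cup\{o\}$ in place of $F$.

If the law of $\eta$ is another such equilibrium, we may interchange $\eta$ and $\xi$. This gives $\mathbb E|\eta_t(x)-\xi_t(x)|\to0$ for every $x$, so the two laws coincide. □

**4. Convergence to equilibrium.** In the persistent case, let $s^*>0$ be the mean patch size under $\pi$. By (3.4), $\limsup_t s_t(\eta)\le s^*$ for homogeneous $\eta$, and

$$
s_t(\eta)\to s^*\quad\text{implies}\quad\mathbb E|\eta_t(o)-\xi_t(o)|\to0.\tag{4.1}
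$$

Write $Q_t(\eta,F)=\mathbb P^\eta[\eta_t|_F=0]$. The next lemma says that convergence can fail only through large empty regions.

LEMMA 4.1. *Suppose that the metapopulation persists, that $\eta$ is homogeneous, and that $s_{t_j}(\eta)\le s^*-\delta$ for some $\delta>0$ and $t_j\to\infty$. Then there is an $\alpha>0$ such that $\liminf_j\mathbb EQ_{t_j}(\eta,F)\ge\alpha$ for every finite $F$.*

PROOF. Choose $K$ with $\mathbb E(\xi(o)-K)_+\le\delta/2$. By (3.4), along $t=t_j$,

$$
\delta\le\mathbb E\big(\xi_t(o)-\eta_t(o)\big)_+\le\mathbb E[\xi_t(o);\,\eta_t|_F=0]+o(1)\le K\,\mathbb EQ_t(\eta,F)+\delta/2+o(1).
$$

Take $\alpha=\delta/(2K)$. □

Call $\beta$ a *local field* if $\beta(x)$ is a fixed $\{0,1\}$-valued function of $(U_{xw})_{w\in W}$, where $W$ is finite and the variables $U_x$ are independent and identically distributed. The following lemma is proved in Section 5.

LEMMA 4.2. *If the metapopulation persists, then $s_t(\beta)\to s^*$ for every local field $\beta$ with $\mathbb E\beta(o)>0$.*

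With this, we can prove the main theorem.

THEOREM 4.3. *Assume* (A1)–(A3). *Then exactly one of the following holds.*

1. *$\mathbb E\eta_t(o)\to0$ for every homogeneous initial state, and $\delta_{\mathbf 0}$ is the only homogeneous equilibrium.*
2. *There is a homogeneous equilibrium $\pi$ with mean $s^*>0$ such that, for every homogeneous initial state $\eta$ with $\mathbb P[\eta=\mathbf 0]=0$, the law of $\eta_t$ converges weakly to $\pi$ and $\mathbb E\eta_t(o)\to s^*$. Every homogeneous equilibrium is a mixture of $\pi$ and $\delta_{\mathbf 0}$. If $\eta$ and $\eta'$ are two such initial states, run with the same noise, then $\mathbb E|\eta_t(x)-\eta'_t(x)|\to0$ for every $x$.*

PROOF. If $c_0=0$, Lemma 3.1 gives the first case. Otherwise, by Theorem 3.3 and (4.1), it is enough to show that $\liminf_ts_t(\eta)\ge s^*$.

Take a rooted set $H$, and put $S=\{x:\eta|_{xH}\ne0\}$ and $W=HH^{-1}$. Let $U_x$ be uniform variables on $[0,1]$, independent of each other and of everything else. Call $x$ *selected* if $U_x<U_z$ for all $z\in xW\setminus\{x\}$. The sets $xH$ belonging to different selected points are disjoint.

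For each selected $x\in S$, retain one individual of $\eta$ in $xH$. Run it with the noise attached to $xH$, killing all migrants that leave this set. Given $\eta$ and the $U_x$, these processes are independent, and by monotonicity their sum lies below $\eta_t$. Each of them occupies its point $x$ at time $1$ with probability at least some $\theta=\theta(H)>0$.

Let $\beta$ be obtained by keeping each selected point independently with probability $\theta$. Then $\beta$ is a local field with positive mean, it is independent of $S$, and $\eta_1$ stochastically dominates $\beta1_S$. By (2.4) and Lemma 2.1,

$$
s_{t+1}(\eta)\ge s_t(\beta1_S)\ge\mathbb E[1_S(o)\beta(o)Z_t(\beta,o)]=\mathbb P[o\in S]\,s_t(\beta).
$$

Lemma 4.2 gives $\liminf_ts_t(\eta)\ge\mathbb P[o\in S]\,s^*$. Since $\eta\neq\mathbf 0$ almost surely, $\mathbb P[o\in S]\to1$ as $H\uparrow\Lambda$. □

**5. Absence of large empty regions.** This section proves Lemma 4.2, and persistence is assumed throughout. We first treat the initial state $\mathbf 1$, and then compare a local field with it. Both steps use the following inequality.

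LEMMA 5.1. *For all states $\eta$ and $\eta'$, we have $Q_t(\eta+\eta',F)\ge Q_t(\eta,F)Q_t(\eta',F)$.*

PROOF. By monotone convergence, we may take the states finite. Run $\eta_t$ and $\eta'_t$ with the same catastrophes and otherwise independent noise. We couple a process $\zeta_t$, started from $\eta+\eta'$, so that it stays below their sum.

Share the catastrophes, and match each migration of $\zeta_t$ with one of the sum. An unmatched migration then leaves only a patch where the sum is strictly larger. At a patch where $\eta_t$ and $\eta'_t$ have sizes $k$ and $l$, and $\zeta_t$ has size $k+l$, (A1) gives

$$
kb_k+lb_l\ge(k+l)b_{k+l},\qquad kd_k+ld_l\le(k+l)d_{k+l}.
$$

At such a patch, each birth in $\zeta_t$ can be matched with one in the sum, and each death in the sum with one in $\zeta_t$. This preserves the order.

Given the catastrophes, $\eta_t$ and $\eta_t'$ are independent. The conditional probability that either one vanishes on $F$ is nondecreasing in the set of catastrophes. Theorem A completes the proof. □

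LEMMA 5.2. *We have $s_t(\mathbf 1)\to s^*$. Consequently, $Q_t(\mathbf 1,F)\to\varepsilon(F)$ for every finite $F$.*

PROOF. Suppose that $s_{t_j}(\mathbf 1)\le s^*-2\delta$, with $\delta>0$ and $t_j\to\infty$. Let $\xi$ have law $\pi$, and choose $K\geq1$ so that $\zeta=(\xi-K)_+$ satisfies $s^*\mathbb E\zeta(o)\le\delta$. By (2.5), $s_{t_j}(\mathbf 1+\zeta)\le s^*-\delta$. Lemma 4.1 therefore gives an $\alpha>0$ with

$$
\liminf_j\mathbb EQ_{t_j}(\mathbf 1+\zeta,F)\ge\alpha\qquad\text{for all finite }F.
$$

But $\xi\le K(\mathbf 1+\zeta)$. By stationarity, Lemma 5.1 and Jensen's inequality,

$$
\varepsilon(F)=\mathbb EQ_t(\xi,F)\ge\{\mathbb EQ_t(\mathbf 1+\zeta,F)\}^K .
$$

Hence $\varepsilon(F)\ge\alpha^K$ for all $F$, a contradiction. The second claim follows from (4.1). □

The next lemma is a variant of Talagrand's inequality for control by several points ([22], Section 3), and is proved by his inductive method.

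LEMMA 5.3. *Let $\omega\geq1$ and $1-p\le1/(1+\sqrt\omega)$. Let $\mathcal A$ contain each point of a finite set $G$ independently with probability $p$. Suppose that $f,g\geq0$ and $M>0$ satisfy*

$$
f(A)g(A')\le M\omega^{|G\setminus(A\cup A')|}\qquad\text{for all }A,A'\subset G .
$$

*Then $\mathbb Ef(\mathcal A)\,\mathbb Eg(\mathcal A)\le M$.*

PROOF. We may take $M=1$, and use induction on $|G|$, the empty case being trivial. Fix $x\in G$. Let $f_1,g_1$ be the conditional means given $x\in\mathcal A$, and let $f_0,g_0$ be those given $x\notin\mathcal A$. By induction, $f_1g_1$, $f_1g_0$ and $f_0g_1$ are at most $1$, and $z=f_0g_0\le\omega$.

If $z\le1$, we are done. Otherwise $f_1g_1=(f_1g_0)(f_0g_1)/z\le1/z$, so that

$$
\mathbb Ef\,\mathbb Eg\le p^2/z+2p(1-p)+(1-p)^2z .
$$

The right-hand side is convex in $z$, equals $1$ at $z=1$, and is at most $1$ at $z=\omega$ by the choice of $p$. □

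PROOF OF LEMMA 4.2. Fix $t\ge1$ and $F$, and abbreviate $Q_t(\eta,F)$ to $Q(\eta)$. By (A3), a solitary individual dies childless before time $1$ with some probability $\kappa>0$. Thus $Q(e_x)\ge\kappa$ for all $x$. For $A,A'\subset G$ with $G$ finite, Lemma 5.1 gives

$$
Q(1_G)\ge Q(1_A)\,Q(1_{A'})\,\kappa^{|G\setminus(A\cup A')|}.
$$

Lemma 5.3, with $\omega=1/\kappa$, yields

$$
Q(1_G)\ge\{\mathbb EQ(1_{\mathcal A})\}^2\tag{5.1}
$$

for all $p\geq p_0$, where $p_0<1$ depends only on $\kappa$. By monotone convergence, (5.1) holds also for infinite $G$.

Join two patches $x\neq z$ if $xW$ and $zW$ intersect. This graph has bounded degree, so $\Lambda$ can be partitioned into finitely many classes $G_1,\dots,G_J$, none containing an edge. Within a class, the variables $\beta(x)$ are independent.

Take independent copies $\beta_1,\dots,\beta_k$ of $\beta$, with $k$ so large that $1-(1-\mathbb E\beta(o))^k\ge p_0$. The points of $G_i$ occupied by at least one copy form a set to which (5.1) applies. Using Lemma 5.1 again,

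$$
Q(\mathbf 1)\ge\prod_{i=1}^JQ(1_{G_i})\ge\{\mathbb EQ(\beta_1+\dots+\beta_k)\}^{2J}\ge\{\mathbb EQ(\beta)\}^{2Jk}.
$$

Neither $J$ nor $k$ depends on $t$ or $F$. By Lemma 5.2,

$$
\limsup_{t\to\infty}\mathbb EQ_t(\beta,F)\le\varepsilon(F)^{1/(2Jk)},
$$

which tends to zero as $F\uparrow\Lambda$. Lemma 4.1 now shows that $s_t(\beta)\to s^*$. □

**6. The threshold.** We first vary the catastrophe rate over the range $\nu>\nu_0:=\max(0,r_\infty)$, in which (A2) and (A3) hold. Put

$$
\chi(\nu)=\int_0^\infty m(t)\,dt,\qquad\nu_c=\inf\{\nu>\nu_0:\chi(\nu)<\infty\}.
$$

The function $\chi$ is nonincreasing, and $\nu_c<\infty$ by Lemma 2.1. Write $\lambda_n=nb_n$ and $\mu_n=nd_n$, with $\lambda_0=\mu_0=0$.

THEOREM 6.1. *Suppose that $\lambda_n$ is concave and nondecreasing, that $\mu_n$ is convex, and that $\ell=\sup_n(d_{n+1}-d_n)<\infty$. Put $C=2b_1+2\ell+\nu_c$.*

1. *If $\nu>\nu_c$, then $m(t)$ decays exponentially, and so does $s_t(\eta)$ for every homogeneous $\eta$.*
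2. *If $\nu_0<\nu<\nu_c$, then the metapopulation persists, and*

$$
s^*\ge\frac{\nu_c-\nu}{C+\nu_c-\nu}.
$$

For the proof, we add immigration at rate $h$ into each patch of a finite set $G$. Let $u_t(\eta)=\mathbb E^\eta\eta_t(o)$ for this chain on finite states, and put $\Delta_xu_t(\eta)=u_t(\eta+e_x)-u_t(\eta)$. The next lemma is a spatial version of the coupling in Theorem 2.2 of [5].

LEMMA 6.2. *Under the assumptions of Theorem 6.1, $\Delta_xu_t(\eta)$ is nonincreasing in $\eta$, and lies between $0$ and $e^{b_1t}p_t(x,o)$.*

PROOF. Realize the chain started from $\eta+e_x$ as the chain started from $\eta$, which we call the background, plus a surplus started from $e_x$. In a patch with background $k$ and surplus $j$, the surplus has births at rate $\lambda_{k+j}-\lambda_k$ and deaths at rate $\mu_{k+j}-\mu_k$. Its individuals migrate at rate $\gamma$, and it shares the catastrophes. Then $\Delta_xu_t(\eta)$ is the mean surplus at $(o,t)$.

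The birth rate is nonincreasing in $k$, and the death rate is nondecreasing in $k$. Given two ordered backgrounds, the surpluses can therefore be coupled in the opposite order, matching events as in Lemma 5.1. For the upper bound, compare with a background that is identically zero, and use Lemma 2.1. □

PROOF OF THEOREM 6.1. If $\chi(\nu)<\infty$, then $m(t)<1$ for some $t$, and part 1 follows from (2.6).

For part 2, we derive a differential inequality, in the spirit of those for percolation in [1, 11]. Start the chain with immigration from $\mathbf 0$, fix $T$, and put $M(\nu,h)=\mathbb E\eta_T(o)$. Total sizes have locally bounded moments of all orders, and the jump rates are polynomially bounded in the total size. This justifies the use of Kolmogorov's equations and of Duhamel's formula below. With

$$
J_t(\eta,y)=u_t(\eta)-u_t(\eta-\eta(y)e_y),
$$

we have

$$
\partial_hM=\int_0^T\sum_{x\in G}\mathbb E\Delta_xu_{T-t}(\eta_t)\,dt,\qquad
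-\partial_\nu M=\int_0^T\sum_y\mathbb EJ_{T-t}(\eta_t,y)\,dt.\tag{6.1}
$$

Fix $x\in\Lambda$ and $v\le T$. Let $\eta'$ be a process without immigration, started from $e_x$ at time $v$, whose noise is entirely independent of that of $\eta$. For $v\le t\le T$, put $\phi(t)=\mathbb Eu_{T-t}(\eta_t+\eta'_t)$. Then

$$
\phi(T)-\phi(v)=\mathbb E\eta'_T(o)-\mathbb E\Delta_xu_{T-v}(\eta_v).
$$

In $\phi'(t)$, the migration and immigration terms cancel. What remains is the expectation of a sum over the patches $y$ at which $k=\eta_t(y)$ and $l=\eta'_t(y)$ are both positive. Writing $\zeta=\eta_t+\eta'_t$ and $u=u_{T-t}$, the summand is

$$
\begin{aligned}
&(\lambda_k+\lambda_l-\lambda_{k+l})\,\Delta_yu(\zeta)+(\mu_{k+l}-\mu_k-\mu_l)\,\Delta_yu(\zeta-e_y)\\
&\quad+\nu\{u(\zeta-ke_y)-u(\zeta)\}+\nu\{u(\zeta-le_y)-u(\zeta-(k+l)e_y)\}.
\end{aligned}
$$

Put $J=J_{T-t}(\eta_t,y)$. By Lemma 6.2, both increments in the first line are at most $\Delta_yu(\eta_t-e_y)\le J/k$. Their coefficients are nonnegative, and are at most $2b_1kl$ and $2\ell kl$, respectively. The third term is nonpositive, and the fourth is at most $\nu J$, again by Lemma 6.2. For $\nu\le\nu_c$, the summand is therefore at most $ClJ$. By independence,

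$$
\mathbb E\eta'_T(o)\le\mathbb E\Delta_xu_{T-v}(\eta_v)+C\int_v^T\sum_y\mathbb E\eta'_t(y)\;\mathbb EJ_{T-t}(\eta_t,y)\,dt .
$$

Sum over the starting point $x$. By mass transport, $\mathbb E\eta'_t(y)$ sums to $m(t-v)$ for every $y$. Now integrate over $v$, and put $\chi_T(\nu)=\int_0^Tm(t)\,dt$. Using (6.1), we obtain

$$
\chi_T\le\partial_hM+\epsilon_G-C\chi_T\,\partial_\nu M,\qquad
\epsilon_G:=\int_0^Te^{b_1t}\sum_{x\notin G}p_t(x,o)\,dt.\tag{6.2}
$$

Take $\nu_0<\nu_1<\nu_2<\nu_c$ and $h_0>0$, and put $\delta=\nu_2-\nu_1$. Let $\bar M_T<\infty$ be the supremum of $\mathbb E\eta_T(y)$ over $G$ and $y$, at the parameters $(\nu_1,h_0)$. By (6.1), $M$ is nondecreasing in $h$ and nonincreasing in $\nu$. Divide (6.2) by $\chi_T(\nu)\ge\chi_T(\nu_2)$, integrate over $[\nu_1,\nu_2]\times[0,h_0]$, and let $G\uparrow\Lambda$, so that $\epsilon_G\to0$. This gives

$$
h_0\delta\le\{\delta/\chi_T(\nu_2)+Ch_0\}\bar M_T .
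$$

Since $\chi(\nu_2)=\infty$, we conclude that

$$
\liminf_{T\to\infty}\bar M_T\ge\delta/C\qquad\text{for every }h_0>0.\tag{6.3}
$$

It remains to remove the immigration. Without it, (2.2) and Lemma 2.1 give $\mathbb E^\eta\eta_t(y)\le\sum_x\{1+\eta(x)\}Z_t(\mathbf 1;x,y)$. By Duhamel's formula and (2.3), immigration during a period of length $t$ adds at most $h_0te^{b_1t}$ to this mean. Hence, at $\nu=\nu_1$,

$$
\bar M_{T+t}\le(1+\bar M_T)s_t(\mathbf 1)+h_0te^{b_1t}.
$$

If $s_t(\mathbf 1)<1$, iterate this inequality, use (6.3), and let $h_0\to0$. The result is $s_t(\mathbf 1)/\{1-s_t(\mathbf 1)\}\ge\delta/C$. In all cases, therefore, $s_t(\mathbf 1)\ge\delta/(C+\delta)$ for every $t$. Letting $\nu_2\uparrow\nu_c$ proves part 2. □

We finish by comparing with the mean field model, assuming only (A1)–(A3). Let $Y_t$ be the size of an isolated colony with $Y_0=1$. It increases at rate $nb_n$, decreases at rate $n(d_n+\gamma)$, and is destroyed at rate $\nu$. With $y(t)=\mathbb EY_t$, the reproduction number of [5] is

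$$
R_0=\gamma\int_0^\infty y(t)\,dt .
$$

Part 1 of the next theorem has a counterpart for diffusions in [15]. Part 2 follows the block method of [9].

THEOREM 6.3.

1. *If $R_0\le1$, then the metapopulation does not persist, whatever $\Lambda$ and $q$.*
2. *Let $\Lambda=\mathbb Z^d$, and let $q(o,\cdot)$ be uniform on $\{x:0<\|x\|_\infty\le L\}$. If $R_0>1$, then the metapopulation persists for all large $L$.*

PROOF. In (2.1), between successive jumps of $X$, the process $N$ dominates the chain $\hat Y$ obtained by starting from $1$ and ignoring arrivals. This chain increases at rate $(n+1)b_n$ and decreases at rate $(n-1)(d_n+\gamma)$. Given $X$, the chains for different holding intervals are independent. The computation of Lemma 2.1, applied to a single patch, gives

$$
y(t)=e^{-\gamma t}\,\mathbb E\exp\Big\{\int_0^t(r_{\hat Y_u}-\nu)\,du\Big\}.
$$

Summing over the number of jumps of $X$, we find that the Laplace transforms of $m$ and $y$ satisfy

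$$
\tilde m(\alpha)\le\tilde y(\alpha)\sum_{j\ge0}\{\gamma\tilde y(\alpha)\}^j .
$$

If $R_0\le1$, then $1-\gamma\tilde y(\alpha)\ge\gamma\int_0^\infty(1-e^{-\alpha t})y(t)\,dt\ge c\alpha$ for $\alpha\le1$ and some $c>0$. Thus $\alpha\tilde m(\alpha)$ stays bounded as $\alpha\to0$.

Suppose that the metapopulation persisted. Applying Lemma 4.2 and (2.6) to an independent field of density $\theta$ would give $\liminf_tm(t)\ge s^*/\theta$ for every $\theta\in(0,1)$. Then $m(t)\to\infty$, a contradiction. This proves part 1.

For part 2, choose an integer $\tau$ with $R=\gamma\int_0^\tau y(t)\,dt>1$. Let $I_j$ be the set of lattice points in the translate of $[-L,L)^d$ by $2jL$ in the first coordinate. Consider the branching model in which each migrant founds a new, independent copy of $Y$, starting from one founder in $I_0$.

The mean number of colonies of generation $n$ founded by time $n\tau$ is at least $R^n$. For some integer $T\le n\tau$, the mean number founded in $(T-1,T]$ is thus at least $R^n/(n\tau)$. Each of these is occupied at time $T$ with probability at least $e^{-(b_1+d_1+\gamma+\nu)}$. Its position is that of an independent $n$-step walk. By the local limit theorem for steps uniform on $[-1,1]^d$, this walk ends in each of $I_{\pm1}$ with probability at least $cn^{-d/2}$. This holds for all large $n$, and then for all large $L$, uniformly in the starting point.

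We can therefore fix $n$ and $T$ so that, for large $L$, the mean number of colonies of generation $n$ occupied at time $T$ is at least $2$ in each of $I_{\pm1}$. These colonies are unaffected if we kill all migrants at distance more than $nL$ from $I_0$.

The total number of colonies founded by time $T$ has a finite second moment, not depending on $L$. By Chebyshev's inequality, $N$ founders in distinct patches of $I_0$ produce at least $N$ occupied colonies in each of $I_{\pm1}$ with probability $1-O(1/N)$. The branching model agrees with (1.1) until a migrant lands in a patch that has already been used. For fixed $N$, the probability that this happens by time $T$ tends to zero as $L\to\infty$.

Given $\varepsilon>0$, we may thus choose $N$, and then take any large $L$, so that the following holds. If $N$ patches of $I_j$ are occupied at time $kT$, then, with conditional probability at least $1-\varepsilon$, so are $N$ patches of each of $I_{j\pm1}$ at time $(k+1)T$. By monotonicity, this is guaranteed by an event depending only on the state at time $kT$ and on the subsequent noise within distance $nL$ of $I_j$.

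For $j+k$ even, call $(j,k)$ open if this event occurs, or if fewer than $N$ patches of $I_j$ are occupied at time $kT$. Given the past, the indicators at level $k$ have a range of dependence determined by $n$, which was fixed before $\varepsilon$. For small $\varepsilon$, Theorem B shows that the open sites dominate a supercritical oriented percolation. Starting from $\mathbf 1$, the probability that $I_0$ has $N$ occupied patches at time $2kT$ is therefore bounded away from zero in $k$. Hence $s_t(\mathbf 1)$ does not tend to zero, and the metapopulation persists by Lemma 3.1. □
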